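# A short proof of the Cutkosky–Piltant theorem on minimal monomial resolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cutkosky and Piltant proved that a proper, separable, generically finite morphism of surfaces over a perfect field has a monomial resolution if and only if it is tame, and that it then has a minimal one. We give a short proof of the whole theorem. Their complexity invariant and its analysis under blow-up are replaced by the sign of one intersection number.

## 1. The theorem

Let $k$ be a perfect field of characteristic $p\ge 0$. If $p=0$, then "$p\nmid n$" means $n\neq0$. Let $L/K$ be a finite separable extension of two-dimensional function fields over $k$.

Surfaces are integral and separated, and may be singular or nonproper. As in [CP], they need only be Noetherian, with local rings essentially of finite type over $k$. We keep two conventions that are tacit there: closed points have two-dimensional local rings, and surfaces admit desingularizations. Both hold for all two-dimensional varieties.

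A *point* is a closed point, a *curve* is a prime divisor, and *parameters* are a regular system of parameters. A curve is *contracted* by a morphism if its image is a point. SNC means strict normal crossings.

A *model* is a proper morphism of surfaces $f:Y\to X$ inducing $K\subset L$. A model $Y'\to X'$ *dominates* $f$ if the birational maps $Y'\dashrightarrow Y$ and $X'\dashrightarrow X$ are proper morphisms.

A divisorial valuation of $L$ is *tame* if its ramification index over $K$ is not divisible by $p$ and its residue field extension is separable. The model $f$ is *tame* if every divisorial valuation of $L$ with a center on $Y$ is tame.

Suppose $X$ and $Y$ are nonsingular. The *branch divisor* $B\subset X$ is the union of the images of the noncontracted curves along which the Jacobian vanishes. Parameters $(u,v)$ at $\alpha\in X$ are *admissible* if, near $\alpha$, the divisor $B$ is empty, $\{u=0\}$ or $\{uv=0\}$. They exist exactly when $B$ is SNC at $\alpha$.

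The model is *monomial at* $\beta\in Y$ if there are admissible parameters $(u,v)$ at $f(\beta)$, parameters $(x,y)$ at $\beta$, and units $\gamma,\delta\in\mathcal O_{Y,\beta}$ such that either

$$u=\gamma x^ay^b,\qquad v=\delta x^cy^d,\qquad p\nmid ad-bc, \tag{1}$$

or

$$u=\gamma x^a,\qquad v=\delta x^c,\qquad a\gamma\frac{\partial\delta}{\partial y}-c\delta\frac{\partial\gamma}{\partial y}\ \text{ is a unit.} \tag{2}$$

A *monomial resolution* of a model is a nonsingular model that dominates it and is monomial at every point.

**Theorem** ([CP, Theorem 1]). *For any model $f$, the following are equivalent.*

* (i) *$f$ has a minimal monomial resolution, that is, one dominated by all the others.*
* (ii) *$f$ has a monomial resolution.*
* (iii) *$f$ is tame.*

### Earlier proofs

The only proof of the full theorem known to me is that of [CP]. It attaches a complexity to each contracted curve and controls it under blow-ups of source and target. This takes a simultaneous optimization of coordinates, two six-case analyses, purity of the branch locus, and Zariski's theory of complete ideals.

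A remark in [CP] sketches another route to (iii)⇒(ii), through Abhyankar's lemma and the explicit resolution of Kummer covers. As noted there, it does not give the minimal resolution.

In characteristic zero, existence goes back to Akbulut and King [AK], and a simple proof is outlined in [C, §3]. Matsuki [M] proves toroidalization in characteristic zero, even without properness, by following the logarithmic ramification divisor through a detailed local analysis of blow-ups.

### What is new

The contribution is a proof of all the implications that needs no decreasing invariant, complete ideals, purity, Abhyankar's lemma or toric resolution. It never passes to completions, étale covers or extensions of $k$. It rests on two observations about the form $\omega=\frac{du}{u}\wedge\frac{dv}{v}$.

1. The divisor of $\omega$ detects the forms (1) and (2), with no normal crossings hypothesis on the source (Lemma 2).
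2. In the tame case with SNC branch divisor, a failure of monomiality produces a contracted curve $E$ with $K_Y\cdot E<0$ (Lemma 3).

A minimal resolution of singularities contracts no such curve. Existence follows at once, and the same two lemmas give the necessity of tameness and minimality.

Several ideas are borrowed. Lemma 2 is well known when the boundary is assumed SNC; see [M, Proposition 1.3.1] and [BB, Theorem 4.4] in characteristic zero. The proof of Lemma 3 adapts the usual argument for the negativity lemma (compare [KM, Lemmas 3.39–3.41]). The blow-up algorithm in §6, and the idea of showing that its steps are forced, come from [CP].

## 2. Classical background

Besides Zariski's connectedness theorem, we use four standard facts about a single surface.

* **(F1)** Every surface $S$ has a *minimal resolution* $\tilde S\to S$, through which all resolutions factor. Every curve $E$ that it contracts satisfies $K_{\tilde S}\cdot E\ge0$. ([L2]; [L1, Corollary 27.3] and adjunction.)
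* **(F2)** A proper birational morphism of nonsingular surfaces is a composite of point blow-ups. If it is not an isomorphism over a point, it factors through the blow-up of that point. ([L1, Theorem 4.1].)
* **(F3)** Given a divisor on a nonsingular surface, its reduced preimage together with the exceptional curves becomes SNC after suitable point blow-ups. This property persists under further point blow-ups. ([St].)
* **(F4)** If a divisorial valuation has a center on a nonsingular surface, then repeatedly blowing up its center makes the center a curve after finitely many steps. ([A].)

We identify a curve on a normal surface with its valuation ring. Divisorial valuations restrict and extend to divisorial valuations in finite field extensions.

Differentials are taken over $k$. Since $k$ is perfect, $\Omega^1$ is free of rank two at a nonsingular point, and $d$ identifies $\mathfrak m/\mathfrak m^2$ with its fiber. For a divisorial valuation ring $V$ with uniformizer $x$, the module $\Omega^1_V$ is also free of rank two. For $s\in V$, the forms $dx,ds$ are a basis exactly when the residue $\bar s$ is a separating transcendence basis of $\kappa(V)/k$.

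For a nonzero rational 2-form $\omega$, put
$$A_V(\omega)=1+\operatorname{ord}_V\omega .$$
Each $dg/g$ is an integer multiple of $dx/x$ plus a regular form. Hence, whenever the form below is nonzero,
$$A_V\Big(\frac{dg}{g}\wedge\frac{dh}{h}\Big)\ge0. \tag{3}$$

The next lemma is Dedekind's different theorem.

**Lemma 1.** *Let $V$ be a divisorial valuation ring of $L$, with ramification index $e$ over $W=V\cap K$. For every nonzero rational 2-form $\omega$ of $K$,*
$$A_V(\omega)\ge e\,A_W(\omega),$$
*with equality if and only if $V$ is tame.*

*Proof.* Take a basis $dt,ds$ of $\Omega^1_W$ with $t$ a uniformizer. Multiplying $\omega$ by an element of $K^*$ changes both sides equally. So we may assume $\omega=\frac{dt}t\wedge ds$, and then $A_W(\omega)=0$.

Write $t=\gamma x^e$, with $x$ a uniformizer and $\gamma$ a unit of $V$. The form
$$x\omega=e\,dx\wedge ds+x\,\frac{d\gamma}{\gamma}\wedge ds$$
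is regular. It generates $\Omega^2_V$ exactly when $p\nmid e$ and $\kappa(V)/k(\bar s)$ is separable. Since $\kappa(W)/k(\bar s)$ is separable, this is tameness. ∎

Applying the lemma to a generator of $\Omega^2_W$ shows that $B$ is the union of the curves of $X$ that ramify in $L$, meaning that some extension has $e>1$ or is not tame. Thus $B=B_X$ depends only on $X$ and $L$.

Call a nonsingular surface $X$ with function field $K$ **good** if $B_X$ is SNC and every valuation of $L$ lying over a curve of $X$ is tame.

## 3. The two main lemmas

Let $f:Y\to X$ be a nonsingular model and $\alpha\in X$ a point. To *localize at $\alpha$* means to base change to $\operatorname{Spec}\mathcal O_{X,\alpha}$. This preserves goodness and does not affect monomiality over $\alpha$. In this section we assume it has been done.

Given parameters $(u,v)$ at $\alpha$, define on $Y$
$$\omega=\frac{du}{u}\wedge\frac{dv}{v},\qquad D_Y=\operatorname{div}(uv)_{\rm red},\qquad R_Y=\operatorname{div}(\omega)+D_Y .$$
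Every contracted curve lies in $D_Y$. A component $C$ of $D_Y$ has coefficient $A_C(\omega)$ in $R_Y$, and $\omega$ is regular outside $D_Y$. So $R_Y\geq0$ by (3).

**Lemma 2.** *A point $\beta\in Y$ lies outside $R_Y$ if and only if $(u,v)$ has the form (1) or (2) at $\beta$. In that case $D_Y$ is SNC at $\beta$.*

*Proof.* Let $h_1,\dots,h_r$ be the distinct prime factors of $uv$ in the factorial ring $\mathcal O_{Y,\beta}$. Write
$$u=\gamma\prod h_i^{a_i},\qquad v=\delta\prod h_i^{c_i},\qquad h=\prod h_i,$$
with $\gamma,\delta$ units. Near $\beta$, the divisor $R_Y$ is the divisor of the regular form
$$h\omega=\sum_{i<j}(a_ic_j-a_jc_i)\frac{h}{h_ih_j}\,dh_i\wedge dh_j+\sum_i\frac h{h_i}\,dh_i\wedge\Big(a_i\frac{d\delta}{\delta}-c_i\frac{d\gamma}{\gamma}\Big)+h\,\frac{d\gamma}{\gamma}\wedge\frac{d\delta}{\delta}.$$
Its value at $\beta$ is zero if $r\ge3$. For $r=2$ and $r=1$, respectively, it is the value of
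$$(a_1c_2-a_2c_1)\,dh_1\wedge dh_2\qquad\text{and}\qquad dh_1\wedge\Big(a_1\frac{d\delta}{\delta}-c_1\frac{d\gamma}{\gamma}\Big).$$
The first is nonzero at $\beta$ exactly when $(h_1,h_2)$ are parameters satisfying (1). The second is nonzero at $\beta$ exactly when $h_1$ extends to parameters $(h_1,y)$ satisfying (2).

This proves both directions, because the prime factors of $uv$ are $x,y$ in form (1), and $x$ alone in form (2). ∎

**Lemma 3.** *Suppose that $X$ is good, that $(u,v)$ is admissible, and that $K_Y\cdot E\ge0$ for every curve $E$ contracted by $f$. Then $R_Y=0$. In particular, $f$ is monomial.*

*Proof.* We begin with two observations.

*(a) Every component of $R_Y$ is contracted.* Let $C$ be a curve mapping onto a curve $\Delta$. By Lemma 1, $A_C(\omega)=eA_\Delta(\omega)$. If $C\subset D_Y$, then $A_\Delta(\omega)=0$, so $A_C(\omega)=0$. Otherwise $A_\Delta(\omega)=1$, and $e=1$ by admissibility, so $\operatorname{ord}_C\omega=0$. In both cases $C$ does not occur in $R_Y$.

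*(b) Every connected component of $D_Y$ contains a noncontracted curve.* Let $\bar Y$ be the normalization of $X$ in $L$. It is finite over $X$, and the proper birational morphism $Y\to\bar Y$ has connected fibers. A contracted curve lies in the fiber over some point $z\in\bar Y$, and this fiber lies in $D_Y$. Since $u$ vanishes at $z$, it vanishes on a curve through $z$. The strict transform of that curve is a noncontracted component of $D_Y$ meeting the fiber.

By (a), $\operatorname{div}(\omega)$ is supported in $D_Y$ and has coefficient $-1$ along each noncontracted component of $D_Y$. Suppose $R_Y\ne0$. Then
$$\lambda:=\max_{C\subset D_Y}\frac{\operatorname{ord}_C\omega}{\operatorname{ord}_C(uv)}\ \ge\ 0 .$$
The $\mathbb Q$-divisor
$$Z=\lambda\operatorname{div}(uv)-\operatorname{div}(\omega)$$
is effective. It contains every noncontracted component of $D_Y$, and it omits any component attaining the maximum.

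By (b), some component $E$ of $D_Y$ meets $Z$ without being contained in it. This curve is contracted, hence proper over $k$, so principal divisors have degree zero on it. Therefore
$$K_Y\cdot E=\operatorname{div}(\omega)\cdot E=-Z\cdot E<0,$$
a contradiction. The last assertion follows from Lemma 2. ∎

By (F1), Lemma 3 applies to the minimal resolution of $\bar Y$. This gives the following.

**Corollary 4.** *Let $X$ be local and good, and let $\tilde Y$ be the minimal resolution of the normalization of $X$ in $L$. For every admissible $(u,v)$, we have $R_{\tilde Y}=0$, and $D_{\tilde Y}$ is SNC.* ∎

## 4. Existence: (iii)⇒(ii)

Let $f:Y\to X$ be any model. Replacing $Y$ by its minimal resolution changes neither tameness nor the class of monomial resolutions. So assume $Y$ is nonsingular.

For a resolution $X'\to X$, let $\Gamma$ be the closure of $\operatorname{Spec}L$ in $Y\times_XX'$, and let $Y_{X'}$ be the minimal resolution of $\Gamma$. We obtain a nonsingular model
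$$f_{X'}:Y_{X'}\to X'$$
dominating $f$. By (F1), it has the following property.

> **(U)** A nonsingular model that dominates $f$, and whose target dominates $X'$, also dominates $f_{X'}$.

Now assume $f$ is tame. It contracts finitely many curves. Let $W_1,\dots,W_n$ be the restrictions of their valuations to $K$. By (F1), (F4) and (F3), there is a resolution $X'\to X$ such that the center of each $W_j$ is a curve and $B_{X'}$ is SNC. Every valuation of $L$ over a curve of $X'$ has a center on $Y$, by properness. Hence $X'$ is good.

Let $E$ be a curve contracted by $f_{X'}$. If its image in $Y$ were a curve, that curve would be contracted by $f$. The valuation of $E$ would then restrict to some $W_j$. This is impossible, since the center of $W_j$ on $X'$ is not a point.

So $E$ maps to a point in both $Y$ and $X'$, and hence to a point in $\Gamma$. By (F1), $K_{Y_{X'}}\cdot E\ge0$. Lemma 3, applied at each point of $X'$, shows that $f_{X'}$ is monomial. ∎

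## 5. Necessity of tameness: (ii)⇒(iii)

**Lemma 5.**

* (a) *The target of a monomial model is good.*
* (b) *The blow-up of a good surface at a point is good.*

*Proof.* (a) Let $f:Y\to X$ be monomial. Since $f$ is surjective, admissible parameters exist at every point of $X$, so $B_X$ is SNC.

It remains to show that a curve $C\subset Y$ lying over a component $\Delta$ of $B_X$ is tame. Take a point $\beta\in C$ and admissible $(u,v)$ of the form (1) or (2) at $\beta$. Locally $\Delta\subset\{uv=0\}$, so $A_\Delta(\omega)=0$ and $C\subset D_Y$. Lemma 2 gives $A_C(\omega)=0$. By Lemma 1, $C$ is tame.

(b) Blow up $\alpha\in X$, with exceptional curve $F$. The new branch divisor is SNC by (F3). We must show that each valuation $V$ of $L$ over $F$ is tame.

Localize at $\alpha$ and take admissible $(u,v)$. The identity
$$\frac{du}{u}\wedge\frac{dv}{v}=\frac{du}{u}\wedge\frac{d(v/u)}{v/u} \tag{4}$$
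shows that $A_F(\omega)=0$. By Lemma 1, it suffices to prove $A_V(\omega)=0$.

Corollary 4 provides a nonsingular model $Y\to X$ with $R_Y=0$. Suppose the center of $V$ on $Y$ is a point $\beta$. Elements of $\mathcal O_{Y,\beta}$ have residues in $\kappa(V)$ that are algebraic over $k$, whereas the residue of $v/u$ is transcendental. So neither $v/u$ nor $u/v$ lies in $\mathcal O_{Y,\beta}$, which rules out form (2).

Thus (1) holds at $\beta$, and $\omega$ is a unit times $\frac{dx}x\wedge\frac{dy}y$. By (4) applied to $(x,y)$, the form $\omega$ has a simple pole along the exceptional curve of the blow-up of $\beta$. So the condition $R_Y=0$ survives this blow-up.

By (F4), we may therefore assume that the center of $V$ is a curve on $Y$. This curve lies in $D_Y$, so $R_Y=0$ gives $A_V(\omega)=0$. ∎

Now let $Y'\to X'$ be a monomial resolution of $f:Y\to X$, and let $V$ be a divisorial valuation of $L$ with a center on $Y$. Then $V\cap K$ has a center on $X$, and hence on $X'$. By (F4), it becomes a curve after finitely many point blow-ups of $X'$. The resulting surface is good by Lemma 5, so $V$ is tame. ∎

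## 6. Minimality: (ii)⇒(i)

We first show that blowing up the source alone cannot make a nonmonomial model monomial.

**Lemma 6.** *Let $f:Y\to X$ be a nonsingular model, and let $\pi:Y'\to Y$ be proper and birational, with $Y'$ nonsingular. If $f\pi$ is monomial, then so is $f$.*

*Proof.* Let $\beta\in Y$, and localize at $f(\beta)$. If $\pi$ is an isomorphism over $\beta$, there is nothing to prove. Otherwise some curve $F\subset Y'$ maps to $\beta$. Since $f\pi$ is monomial at a point of $F$, Lemma 2 gives admissible $(u,v)$ with $A_F(\omega)=0$.

By Lemma 5(a), $X$ is good. By (F1) and (F2), $Y$ is obtained by point blow-ups from the surface $\tilde Y$ of Corollary 4. Hence $D_Y$ is SNC.

Choose parameters $(x,y)$ at $\beta$ with $D_Y\subset\{xy=0\}$ locally, and write
$$\omega=J\,\frac{dx}x\wedge\frac{dy}y .$$
Near $\beta$ we have $\operatorname{div}(J)\ge R_Y\ge0$, so $J\in\mathcal O_{Y,\beta}$. By (3),
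$$\operatorname{ord}_FJ\le A_F(\omega)=0 .$$
Since $F$ maps to $\beta$, the function $J$ is a unit at $\beta$. Thus $\beta\notin R_Y$, and Lemma 2 applies. ∎

Assume (ii), and use the notation of §4. Let $X_0$ be the minimal resolution of $X$. As long as $f_{X_i}$ is not monomial, choose any point $\alpha_i\in X_i$ over which monomiality fails, and let $X_{i+1}$ be the blow-up of $\alpha_i$.

We claim that every monomial resolution $g:Y'\to X'$ of $f$ dominates every $f_{X_i}$. By (U), it suffices to show that $X'$ dominates $X_i$. For $i=0$ this is (F1).

Suppose it holds for $i$, so that $g$ dominates $f_{X_i}$. If $X'\to X_i$ were an isomorphism over $\alpha_i$, then Lemma 6, applied after localizing at $\alpha_i$, would make $f_{X_i}$ monomial over $\alpha_i$. This contradicts the choice of $\alpha_i$. By (F2), $X'$ therefore dominates $X_{i+1}$, proving the claim.

Fix one monomial resolution $g$. The morphism $X_i\to X_0$ contracts $i$ curves, so $i$ is at most the number of curves contracted by $X'\to X_0$. Hence the process stops. Its last model is monomial and, by the claim, is dominated by every monomial resolution of $f$. This proves (i).

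The implication (i)⇒(ii) is trivial, so the theorem is proved. ∎
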